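# Judgmental path algebra for homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend homotopy type theory so that identity types satisfy the groupoid laws judgmentally, including p·p⁻¹ = refl, and so that the action of functions on paths is judgmentally functorial. We prove that every model of homotopy type theory is equivalent to a model of the extension. In particular the extension is conservative, and it has a model in every Grothendieck ∞-topos. We also prove that it has unique normal forms and decidable type checking. The identity types of our models are freely generated groupoids of cubical paths, a variant of Milnor's loop group. Several neighbouring laws, among them interchange and the functoriality of transport, cannot be added.

## 1 Introduction

**Path algebra.** The identity types of a type form a weak ω-groupoid [BG11]. Each of its laws holds up to a further path, which occurs in later statements and satisfies laws of its own. Formal proofs in homotopy type theory (HoTT) spend much effort on these paths. The laws cannot all be judgmental, since strict ω-groupoids do not model all homotopy types.

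This leaves a type-theoretic form of the semistrictification problem. Can associativity, units, inverses and functoriality be judgmental in all dimensions at once, without changing what is provable and without losing decidable type checking?

We show that they can. The table gives the status of the basic laws, numbered as in the HoTT book [UFP13]. The last four rows concern adding a law to those of the first three.

| Law | Book | As a judgmental equation |
|---|---|---|
| Associativity, units, inverses | 2.1.4 | conservative and decidable |
| Functoriality of ap in both arguments | 2.2.2 | conservative and decidable |
| Transport in constant and reindexed families | 2.3.5, 2.3.10 | conservative and decidable |
| Transport along a composite | 2.3.9 | inconsistent |
| Naturality of transport | 2.3.11 | inconsistent |
| Naturality of homotopies | 2.4.3 | inconsistent |
| Eckmann–Hilton, interchange | 2.1.6 | not conservative |

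**Coherence theorems.** Conservativity and normalization are two of the main uses of the relative induction principles of Bocquet, Kaposi and Sattler [BKS21]. With uniqueness of identity proofs and function extensionality, Hofmann's theorem [Hof95] allows any provable equation to be made judgmental. Univalence excludes this approach. Bocquet [Boc20, Boc23a] developed a general theory of equational extensions without uniqueness of identity proofs, which reduces their conservativity to coherence conditions that must then be verified. Cavallo and Sattler [CS26] prove conservativity of reversals for opaque cubical type theories. Recent proofs of the internal language conjecture [Mar26, Pet26] present elementary ∞-toposes by strict models with ordinary identity types.

Strict units and associativity have been studied in a language for ω-categories [FRV24], which has no function types, universes or inverses. D'Angelo, Cohen, Serafin and Kozen [DCSK26] axiomatize a strict equality of higher cells for which associativity and the unit laws fail.

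**Strict paths.** Moore paths compose strictly, and they model identity types [BG12, OP19]. The folklore encoding of a path by its action on other paths also makes composition associative and unital. Neither construction makes a path cancel its inverse.

In topology, Milnor [Mil56] replaced the loop space by a strict group of words, and we follow his idea. Type theory imposes further demands. The words must form a fibrant family over their endpoints and parameters. They must also be stable under substitution, be functorial for all maps, and support path induction.

**Non-linear equations.** The paper [BKS21] closes by suggesting that normalization for equations such as x·x⁻¹ = 1 should be proved over the category of weakenings. For identity types there is a further difficulty. Cancellation can unblock a path induction, and path induction can compute a type, so evaluation depends on the equality that we are trying to decide.

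We use two inductions. The first is proof-relevant and shows that normal forms are unique. The second, over weakenings, uses this to show that they exist. Inversion principles are also obtained ahead of normalization, by other means, in [C+26]. Earlier work on additional equations includes [Str10, AMB13, LLM24].

**Contributions.** We define a theory Hˢ with judgmental path algebra (Section 2) and construct its identity types in cubical presheaves (Sections 3 and 4). Our main results are a strictification theorem for arbitrary models of HoTT (Theorem 2) and a normalization theorem (Theorem 3). Their proofs are completed in Appendices A and B. Section 5 derives conservativity and the negative entries of the table. To our knowledge, even the consistency of these laws with univalence had not been established.

## 2 Type theories and their models

- We work in ZFC and assume that every set lies in a Grothendieck universe. Countably many universes suffice for the results about syntax.
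- The symbol = denotes strict, or judgmental, equality.
- Models are contextual categories with families, and morphisms preserve all structure strictly. The syntax of a theory is its initial model.
- As in [BKS21], operations are specified in the internal language of presheaves, so they are stable under substitution.

### 2.1 The theories H and Hˢ

The theory **H** has types Tyₙ for each level n, and terms Tm A. Each level is closed under 1, Σ and Π, with their η-rules, and under identity types Id_A(a,b). There are lifts Lift : Tyₙ → Tyₙ₊₁ with Tm(Lift A) ≅ Tm A, and universes Uₙ : Tyₙ₊₁ with Tm Uₙ ≅ Tyₙ. We usually leave these isomorphisms implicit. There is a type ℕ : Ty₀. Based path induction J and the eliminator natrec have motives at any level and judgmental computation rules. Finally, H has two axioms at each level:

> funext : Π A B. (Π a. isContr(B a)) → isContr(Π A B),
>
> ua : Π(A : Uₙ). isContr(Σ(B : Uₙ). A ≃ B).

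Finite sums are definable. Other inductive and higher inductive types, with propositional computation rules, can be postulated as further axioms.

**Definition 1.** The theory **Hˢ** extends H with composition p·q and inversion p⁻¹ of terms of identity types, and with an operation

> ap : (f : Tm A → Tm B) → Tm(Id_A(a,b)) → Tm(Id_B(f a, f b)),

where A and B have arbitrary levels. The equations are:

> (p·q)·r = p·(q·r),  refl·p = p = p·refl,  p·p⁻¹ = refl,  p⁻¹·p = refl,
>
> ap f (p·q) = (ap f p)·(ap f q),  ap (g∘f) p = ap g (ap f p),
>
> ap (λx. x) p = p,  ap (λx. c) p = refl  (c independent of x).

It follows that ap f preserves refl and inverses. By path induction, the new operations are propositionally equal to the usual ones.

### 2.2 Main theorems

A morphism of models F is a *trivial fibration* [KL18] if all the maps Tyₙ(Γ) → Tyₙ(FΓ) and Tm(Γ,A) → Tm(FΓ,FA) are surjective.

**Theorem 2 (Strictification).** For every model 𝒞 of H there are a model ℳ of Hˢ and trivial fibrations 𝒞 ← ℛ → ℳ of models of H.

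**Theorem 3 (Normalization).** Every term of Hˢ has a unique, computable normal form, and two terms of the same type are equal exactly when their normal forms agree. Hence judgmental equality, and type checking of fully annotated expressions, are decidable. The same holds with any effective list of axioms in place of funext and ua. With no axioms, every closed term of ℕ is a numeral.

## 3 Cubical presheaves

Fix a small category 𝒟, and let □ be the De Morgan cube category [CCHM18]. We use the extensional type theory of presheaves on 𝒟 × □. The interval 𝕀 comes from □, and *every* proposition φ : Ω counts as a cofibration. A family is *fibrant* if it has a composition structure.

For a pointed type (J,j₀), a *J-box* in X is a proposition φ with a partial function u : (j : J) → (φ ∨ j = j₀) → X. A *J-filling* on X is an operation extending each box to a total function J → X. A type is *Kan* if it has an (𝕀,0)-filling.

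We use the following results [OP18, LOPS18, CHM18, CRS21].

- **(C1)** Fibrant families are closed under Σ, Π and path types, and the usual homotopical reasoning is valid for them. This remains so when some variables of the context are held fixed.
- **(C2)** A family has an operation extending partial elements exactly when it is fibrant with contractible fibres. Externally, its projection then lifts against all monomorphisms. We call such a map of presheaves a trivial fibration.
- **(C3)** There are fibrant univalent universes 𝒰₀ ⊂ 𝒰₁ ⊂ ⋯ which classify the fibrant families of the corresponding sizes.
- **(C4)** A family A of Kan types is fibrant exactly when it has transport. This gives, for each line γ in the base that is constant on φ, a map t : A(γ0) → A(γ1) that is the identity on φ. For each section a over γ there is then a path sq(a) from t(a 0) to a 1, constant on φ.

**Lemma 4 (Internally).** Let D be a fibrant family over T, with a section w, and let t₀ : T. From a path between w(t₀) and d we obtain a section w′ with w′(t₀) = d.

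*Proof.* For each t, fill the box in D(t) with base w(t) whose side, on t = t₀, is the given path. Take the endpoint. ∎

**Definition 5.** A map f : X → Y of arbitrary types in a context is *acyclic* if restriction Z^Y → Z^X is an equivalence for every Kan type Z in that context.

**Lemma 6.**

1. Acyclic maps satisfy two-out-of-three.
2. Acyclic monomorphisms are closed under coproducts, pushouts and transfinite composition.
3. An inclusion X ⊂ Y is acyclic if there is h : 𝕀 → Y → Y with h₁ = id, h₀(Y) ⊂ X and hₜ(X) ⊂ X for all t.

*Proof.* Part 1 is clear. In part 3, h₀ is a homotopy inverse of the inclusion.

For part 2, let X ⊂ Y and let Z be Kan. The fibres of Z^Y → Z^X form a fibrant family: a composition problem with cofibration φ is solved at each y by filling in Z with cofibration φ ∨ (y ∈ X). By (C2), the restriction map is therefore an equivalence exactly when it is a trivial fibration. Trivial fibrations are closed under products, pullbacks and limits of towers. ∎

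## 4 Identity types as free groupoids

### 4.1 Adjoining arrows

Work in a context containing a type A and a point a : A. A *graph* on A is a family over A × A. A *groupoid* on A is a graph with a strict groupoid structure. We write

> V(G) := Σ(b : A). G(a,b).

Given graphs K ⊂ L and a map K → G, let G[L/K] be the groupoid obtained by adjoining the arrows of L to G and identifying those of K with their images.

For signs ε = (ε₁,…,εₙ), let W_ε be the type of composable strings (g₀,l₁,g₁,…,lₙ,gₙ) starting at a. Here gᵣ is in G, and lᵣ is in L and is traversed in direction εᵣ. Let D_ε ⊂ W_ε consist of the *reducible* strings, those for which some r satisfies one of the following:

- lᵣ is in K;
- εᵣ ≠ εᵣ₊₁, gᵣ is an identity, and lᵣ = lᵣ₊₁.

**Lemma 7.** The map G → G[L/K] is a monomorphism. The map V(G) → V(G[L/K]) is a countable composite of pushouts of the inclusions ∐ D_ε ⊂ ∐ W_ε, where the n-th step, n ≥ 1, uses the sequences ε of length n.

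*Proof.* Let Vₙ be the image of the strings of length at most n. All these constructions are computed pointwise in presheaves, so we may assume that we are dealing with sets. Then G[L/K] is G with the arrows of L∖K freely adjoined. Each of its arrows is represented by exactly one irreducible string [Hig71]. Thus V₀ = V(G), the reducible strings of length n land in Vₙ₋₁, and the others correspond bijectively to Vₙ∖Vₙ₋₁. ∎

### 4.2 The groupoid of paths

Call a box (φ,u) in G(b,c) *trivial* if b = c and all values of u are the identity.

**Definition 8.** A *Kan groupoid* on A is a groupoid G with:

- an arrow [γ] : G(γ0,γ1) for each γ : 𝕀 → A, which is the identity when γ is constant;
- a Kan filling on each G(b,c), which fills trivial boxes with the constant identity.

Morphisms fix the objects and preserve all of this structure.

**Construction 9.** For every type A we construct an initial Kan groupoid 𝒫A. It has the same universe level as A, and its initiality is stable under substitution.

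*Construction.* Let G₀ have only identities. Put G₁ := G₀[L/K], where L consists of all paths and K of the constant ones.

For an ordinal α ≥ 1 put G_{α+1} := G_α[L_α/K_α]. Here L_α(b,c) consists of the triples (φ,u,i), with (φ,u) a box in G_α(b,c) and i : 𝕀. The subgraph K_α is the union of three parts, with the following maps to G_α.

- If φ ∨ i = 0, the triple is sent to u(i).
- If the box is trivial, the triple is sent to the identity.
- If the box comes from some G_β with 1 ≤ β < α, the triple is sent to the arrow already adjoined for it.

These maps agree on overlaps. At limit ordinals take unions, which is possible by Lemma 7.

Let κ be a regular uncountable cardinal larger than the number of morphisms of 𝒟. At each object of 𝒟 × □, a box has fewer than κ values. So every box in G_κ comes from an earlier stage, and G_κ is a Kan groupoid. A morphism to another Kan groupoid is defined at each step, and is forced there. Hence 𝒫A := G_κ is initial. The construction uses colimits, finite limits, Π and Ω, all of which are preserved by substitution. ∎

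The next proposition is the central step. No relation between [γ]·[δ] and a composite path has been imposed. None is needed, because the point where γ meets δ is free to move.

**Proposition 10.** The inclusion of the point (a,1ₐ) into V(𝒫A) is acyclic.

*Proof.* That point is V(G₀). By Lemmas 6 and 7, it suffices to show that D_ε ⊂ W_ε is acyclic at each step of Construction 9, for each ε of length n ≥ 1.

*Adjoining fillers.* Let hₜ replace each letter (φ,u,i) of a string by (φ,u,i∧t), and leave the gᵣ unchanged. Letters of K_α stay in K_α and equal letters stay equal, so hₜ preserves D_ε. At t = 0 every letter is in K_α. Lemma 6(3) applies.

*Adjoining paths.* Now W_ε consists of zigzags (γ₁,…,γₙ) starting at a. We use induction on n. Let D′ ⊂ D_ε be defined by all the conditions for reducibility except the cancellation of γₙ₋₁ against γₙ.

Shrink the last path towards the end at which it is attached. That is, replace γₙ(i) by γₙ(i∧t) if εₙ is positive, and by γₙ(i∨¬t) otherwise. This homotopy preserves D′, and at t = 0 it makes γₙ constant. So D′ ⊂ W_ε is acyclic.

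If n = 1 or εₙ₋₁ = εₙ, then D′ = D_ε and we are done. Otherwise D_ε = D′ ∪ C, where C is defined by γₙ₋₁ = γₙ. Let ε′ be ε without its last sign. Forgetting γₙ identifies C with W_ε′ and C ∩ D′ with D_ε′. Hence D′ ⊂ D_ε is a pushout of D_ε′ ⊂ W_ε′, which is acyclic by induction. By two-out-of-three, D_ε ⊂ W_ε is acyclic. ∎

**Theorem 11.** The family 𝒫A(a,b), over A : 𝒰ₙ and a, b : A, is fibrant and equivalent to Path_A(a,b). It supports J with its judgmental computation rule, and all the operations and equations of Definition 1.

*Proof.* The groupoid laws hold by construction.

For f : A → B, the types 𝒫B(f a, f b) form a Kan groupoid on A, with γ sent to [f∘γ]. Define ap f as the unique morphism from 𝒫A to it. It preserves composition. Uniqueness gives the laws for identity functions and composite functions. If f is constant, the map sending every arrow to the identity is also a morphism, by the conditions on constant paths and trivial boxes. So it equals ap f.

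Let (Aᵢ,aᵢ,bᵢ) be a line that is constant on φ, and let t : A₀ → A₁ be transport. The map

> p ↦ [sq(a)]⁻¹ · (ap t p) · [sq(b)]

sends 𝒫A₀(a₀,b₀) to 𝒫A₁(a₁,b₁) and is the identity on φ. By (C4) the family is fibrant, and by (C3) it has a code in 𝒰ₙ.

Consequently V := V(𝒫A) is Kan. By Proposition 10, evaluation V^V → V at (a,1ₐ) is an equivalence. The identity and the constant map have the same image, so they are homotopic, and V is contractible. This gives an equivalence Path_A(a,b) ≃ 𝒫A(a,b) matching the reflexivities. It also gives path induction with a computation rule up to a path. Lemma 4 makes that rule strict. ∎

## 5 Applications

Theorem 2 is obtained by taking 𝒟 = 𝒞 and keeping only the fibrant types that come, up to equivalence, from 𝒞. This class is closed under equivalence, so Theorem 11 supplies its identity types. Appendix A gives the proof.

### 5.1 Conservativity

**Corollary 12.** A type of H, in any context of H, is inhabited in Hˢ if and only if it is inhabited in H. This remains true if the same axioms, stated in H, are added to both theories.

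*Proof.* Apply Theorem 2 to the syntax 𝒞 of H. Initiality gives a section s of ℛ → 𝒞. It also shows that the composite 𝒞 → ℛ → ℳ factors through the syntax of Hˢ. So a term of A in Hˢ gives a term of the image of s(A) in ℳ. Lift it to ℛ and project it to 𝒞. The converse is clear. A derivation uses finitely many axioms, and these can be moved into the context. ∎

### 5.2 Semistrict ω-groupoids

In Hˢ, define whiskering by p ◁ α := ap (λq. p·q) α and α ▷ q := ap (λp. p·q) α. Whiskering is judgmentally associative and unital, and it distributes over composition and inverses. Iterating ap gives the same laws in all dimensions. Interchange is a path, obtained by path induction. Specialized to 2-loops it is the Eckmann–Hilton path, with no unit corrections.

Applying Theorem 2 to Shulman's models [Shu19] interprets Hˢ in every Grothendieck ∞-topos.

Applied to the simplicial model [KL21a], it gives a statement about spaces. The closed terms of the iterated identity types of a Kan complex form a globular set. This is connected to a globular set satisfying all the strict laws above, by a span of maps that are surjective on the cells with any given boundary. These maps preserve the operations defined by path induction.

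### 5.3 Transport and the remaining laws

Define coe : Id_{Uₙ}(A,B) → A → B by path induction, and put tr_B(p) := coe(ap B p). Then transport in a constant family is judgmentally the identity, and tr_{B∘f}(p) = tr_B(ap f p). This accounts for the third row of the table.

**Proposition 13.** Adding any one of the following judgmental laws to Hˢ makes it inconsistent. Here p : Id(x,y).

1. tr_B(p·q) = tr_B(q) ∘ tr_B(p).
2. tr_C(p) ∘ f_x = f_y ∘ tr_B(p), for a family of maps f_x : B x → C x.
3. h(x)·(ap g p) = (ap f p)·h(y), for a homotopy h from f to g.

Adding α·β = β·α for 2-loops, or the interchange law, is not conservative.

*Proof.* Let T := Σ y. Id(a,y). If all elements of T are judgmentally equal, then every loop at a equals refl. This cannot hold for all types, since U₀ is not a set.

Under law 1, univalence gives p : Id(T,1), and the identity of T equals coe(p⁻¹) ∘ coe(p). By the η-rule for 1, all elements of T are equal. Under law 2, take the constant families B = 1 and C = T over T, with f_x(∗) = x. Again all elements of T are equal.

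Under law 3, let f and g be the constant maps on Id(a,b) with values a and b, and let h be the identity. Then any path from q to q′ in Id(a,b) forces q = q′. By J, identity types are then sets, so every type is a 1-type. But U₁ is not a 1-type [KS15].

Interchange implies α·β = β·α, since whiskering with refl is the identity. Under this last law, refl is a braiding c on Ω²X that satisfies the hexagon identities and has c(α,α) = refl. Composition and its trivial associator agree with the usual ones by path induction. So the existence of such a braiding becomes a provable statement in the language of H.

That statement fails in the simplicial model. Take X = ΣℝP², and let x generate π₂X = ℤ/2. For any braiding, the hexagon identity equates 2c(x,x) with the normalized associator at (x,x,x) [JS93]. For the Eckmann–Hilton braiding, c(x,x) is the composite of x with the Hopf map, which generates π₃X = ℤ/4. Hence 2c(x,x) ≠ 0 for every braiding. ∎

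## 6 Future work

Corollary 12 concerns inhabitation. We have not shown that every term of Hˢ at a type of H is propositionally equal to a term of H. Higher inductive types are covered only with propositional computation rules.

The proofs are classical, and both the translation of proofs and the computation of normal forms proceed by search. A direct translation and an efficient conversion algorithm would be needed for an implementation.

## A Strictification of models

Fix a model 𝒞 of H and take 𝒟 = 𝒞 in Section 3. Regard Tyₙ and Tm as presheaves that are constant in □. Their paths are constant, so they are fibrant, with codes in 𝒰₀. The operations of 𝒞 become internal operations. For instance, Tm(Π A B) ≅ Π(a : Tm A). Tm(B a).

We first turn the identifications of 𝒞 into paths. This is also the purpose of Bocquet's strict Rezk completion [Boc23b]. Here it is achieved by a nullification.

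### A.1 Nullification

Consider two families of pointed types, each containing (𝕀,0).

- The first also contains (Tm T, t₀) for each T : Tyₙ and each term of isContr(T), with centre t₀.
- The second also contains 1+1, with one of its points.

Write LY and ‖Y‖ for the free types on Y with fillings for the first and the second family respectively. They are built as in Construction 9, without groupoid structure. The unit η is thus a transfinite composite of pushouts of *box inclusions*

> {(s,j) | ψ(s) ∨ j = j₀} ⊂ Σ(s : S). J_s.

Here S is the type of boxes, and ψ(s) says that the box is total or has been filled before. Both constructions are strict functors, so they preserve transport, and hence fibrancy by (C4).

If Z has the relevant fillings, then Z^(−) sends box inclusions to trivial fibrations. Indeed, a partial extension on χ is completed by filling with cofibration ψ(s) ∨ χ. So Z^η is a trivial fibration.

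By the proof of Lemma 6, a Kan type Z has a J-filling exactly when evaluation Z^J → Z is an equivalence, that is, when Z is J-null. Therefore ‖−‖ is propositional truncation, and L is nullification at the types Tm T with T contractible in 𝒞. We call the modal types of L *null*.

Null types are closed under Σ, arbitrary Π and path types, and they include all propositions. Call e : Y → X a *localization* if X is null and the induced map LY → X is an equivalence. For every family Z of null types over X, restriction Π_X Z → Π_Y (Z∘e) is then an equivalence [RSS20]. In particular e is surjective.

**Lemma 14.** Let A : Tyₙ and let Y be a fibrant family over Tm A. Then Π_a Y a → Π_a L(Y a) is a localization, and Π_a ‖Y a‖ implies ‖Π_a Y a‖. Externally, a closed type Y has a global element whenever ‖Y‖ does.

*Proof.* The value of Π_a Y a at (Γ,I) is the value of Y at (Γ.A, I). So Π_a is precomposition with a functor between categories of elements, and it preserves all limits and colimits.

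It follows that Π_a sends a box inclusion to the inclusion of the same form given by Π_a S, by ∀a. ψ and by Π_a J. Since coproducts are preserved, we may treat each kind and level of J separately. We have

> Π_a 𝕀 ≅ 𝕀,  Π_a (1+1) ≅ 1+1,  Π_a Tm(T a) ≅ Tm(Π A T),

and Π A T is contractible in 𝒞 by funext. Thus Π_a η is again a transfinite composite of pushouts of box inclusions, and it has the universal property of a unit. Its codomain is null, or a proposition, respectively. This proves the first two claims.

The strict proposition ∃(y : Y). ⊤ has all fillings, so it follows from ‖Y‖. Evaluating at the terminal object of 𝒞 × □ proves the last claim. ∎

### A.2 Small types

In this subsection we reason in the homotopy type theory of fibrant types. Put

> |A| := L(Tm A),  𝒮ₙ := Σ(X : 𝒰ₙ). ‖Σ(A : Tyₙ). |A| ≃ X‖.

Elements of 𝒮ₙ are called *small* types of level n. They are null.

**Lemma 15.** The type 𝒮ₙ is null.

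*Proof.* A term of Id_A(a,b) gives a path from ηa to ηb, since the map η∘fst : Tm(Σ y. Id(a,y)) → |A| is homotopic to a constant. Hence equivalences in 𝒞 induce equivalences under |−|.

Let T be contractible in 𝒞, with centre t₀. By univalence, the path types of 𝒮ₙ are types of equivalences between null types, so they are null. Thus the constant-map function 𝒮ₙ → (Tm T → 𝒮ₙ) is an embedding.

It is also surjective. Given Y : Tm T → 𝒮ₙ, Lemma 14 merely provides B : Tm T → Tyₙ with |B t| ≃ Y t for all t. Transport in 𝒞 gives |B t₀| ≃ |B t| for all t. So Y is homotopic to a constant family. ∎

**Lemma 16.** Let e : Tm A → X be a localization. In parts 1 and 2, let Y be a family of null types over X, with localizations e_a : Tm(B a) → Y(e a).

1. The induced map Tm(Σ A B) → Σ_X Y is a localization.
2. The induced map Tm(Π A B) → Π_a Y(e a) ≃ Π_X Y is a localization.
3. There are localizations Tm(Id(a,b)) → Path(e a, e b) that preserve reflexivity up to a path.
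4. The map |−| : Tm Uₙ → 𝒮ₙ is a localization.

*Proof.* For part 1, curry and use the universal properties of e and e_a. Part 2 follows from Lemma 14.

For part 3, Lemma 15 extends b ↦ |Id(a,b)| to a family Y over X. By part 1, Σ_X Y is a localization of Tm(Σ b. Id(a,b)), so it is contractible. The point η(refl) therefore induces equivalences Path(e a, x) ≃ Y x.

For part 4, extend |−| to ē : |Uₙ| → 𝒮ₙ by Lemma 15. Every element of 𝒮ₙ is merely of the form |A|. So it suffices to show that the fibre Σ(u : |Uₙ|). |A| ≃ ē u is contractible.

Apply parts 1–3 to each connective in the definition of A ≃ B. This gives localizations Tm(A ≃ B) → (|A| ≃ |B|). By part 1, the fibre is a localization of Tm(Σ B. A ≃ B). It is contractible by ua. ∎

### A.3 Natural numbers

Let (T,z,s) be a closed fibrant type with a point and an endomap. We call this an *algebra*. An *induction problem* consists of D : T → 𝒮ₘ, with d₀ : D z and d₁ : Π t. D t → D(s t). A *weak solution* is a section w with paths from w(z) to d₀ and from w(s t) to d₁ t (w t). A *strict solution* satisfies these equations strictly. Call T *inductive* if, for each m, it has an operation producing weak solutions. By univalence this property is invariant under equivalences of algebras.

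**Lemma 17.** The algebras Tm ℕ and |ℕ| are inductive.

*Proof.* For Tm ℕ, the type of weak solutions is null. By Lemmas 14 and 16 we may therefore assume, in turn, that D = |Q|, that d₀ = ηq₀ and that d₁ = |q₁|, where Q, q₀ and q₁ come from 𝒞. Then n ↦ η(natrec(Q,q₀,q₁,n)) is a solution.

For |ℕ|, the map η is a strict morphism of algebras. Restriction along it is an equivalence on weak solutions, since both w and its successor paths are sections of null families. ∎

The next construction adapts Swan's treatment of identity types [Swa16].

**Lemma 18.** Let T be inductive. There is a fibrant family E over T with contractible fibres, and an algebra structure on Σ_T E lying strictly over that of T, such that Σ_T E has an operation producing strict solutions.

*Proof.* In the extensional theory, define the inductive family

> E(t) ≅ Σ(φ : Ω). φ → ((t = z) + Σ(t′ : T). E(t′) × (t = s t′)).

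This is a type of partial elements, so it has an extension operation and (C2) applies. Taking φ = ⊤ with the two summands lifts z and s. The algebra Σ_T E is equivalent to T, so every induction problem over it has a weak solution w.

By recursion on E, define for each x : Σ_T E an element of the contractible type Σ(d : D x). Path(w x, d). Write f(x) for its first component. On the proposition φ carried by x, the element x is either the lifted z or the lifted successor of some x′. In these cases prescribe d₀ and d₁ x′ (f x′) respectively. The required paths come from the equations of w and the recursively given path for x′. Extend this partial element by (C2). Then f is a strict solution. ∎

Write π : N → |ℕ| for the result of applying Lemma 18 to |ℕ|.

### A.4 The two models

**Construction 19.** We construct a model ℳ of Hˢ.

*Construction.* A type of level n over a presheaf Δ is a map Δ → 𝒮ₙ. Terms are sections, and contexts are telescopes of such types. Interpret 1, Σ, Π and Lift as in the universes 𝒰ₙ. Interpret Uₙ by 𝒮ₙ, ℕ by N, and identity types by 𝒫.

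Smallness is a proposition. To verify it for these operations, we may choose localizations for their arguments, using Lemma 14 for families and surjectivity for endpoints. Lemma 16 and Theorem 11 then apply.

The equations hold by Theorem 11 and Lemma 18. The axioms hold because 𝒫 is equivalent to Path and 𝒮ₙ → 𝒰ₙ is an embedding. ∎

We compare 𝒞 and ℳ by a model of relations, in the style of [KL21b, TTS21]. For A : Tyₙ and X : 𝒮ₙ, a *correspondence* is a relation R : Tm A → X → 𝒰ₙ with proofs of two propositions:

- each type Σ x. R(a,x) is contractible;
- the resulting map e : Tm A → X is a localization.

Then R(a,x) ≃ Path(e a, x), so R takes small values. By univalence, the type Corr(A,X) of correspondences is equivalent to the type of equivalences |A| ≃ X.

**Construction 20.** We construct a model ℛ of H with projections to 𝒞 and ℳ.

*Construction.* A context consists of a context Γ of 𝒞, a context Δ of ℳ, and a presheaf over yΓ × Δ, where y is the Yoneda embedding. A type is a triple (A,X,R), where R is a family of correspondences over that presheaf. A term is a triple (a,x,r) with r : R(a,x), and context extension adds such a triple. We keep only the contexts generated by extension. The operations below are internal, so they are stable under substitution.

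*Products and sums.* Put

> R_Π(f,g) := Π a x (r : R_A(a,x)). R_B(a,x,r)(f a, g x),
>
> R_Σ((a,b),(x,y)) := Σ(r : R_A(a,x)). R_B(a,x,r)(b,y).

Contracting the pairs (x,r) shows that these are equivalent to the graphs of the localizations in Lemma 16. The β- and η-rules are those of the ambient theory. The cases of 1 and Lift are immediate.

*Universes.* Put R_U(A,X) := Corr(A,X). This is a correspondence by Lemma 16(4).

*Identity types.* Fix (a,x,r). Lemma 16(3) and Theorem 11 give, for all (b,y,s), a localization e′ : Tm(Id(a,b)) → 𝒫X(x,y). They also give a path from e′(refl) to refl in the case (b,y,s) = (a,x,r). Put R_Id(p,q) := Path(e′p, q), and use that path for reflexivity.

For J we need a section of a family D of small types over the type of tuples (b,y,s,p,q,t) with t : R_Id(p,q). Its value at the reflexive tuple is prescribed. The type of tuples is equivalent to Tm(Σ b. Id(a,b)). By Lemma 15, D is homotopic to a constant family. Its values are null, so evaluation at the reflexive tuple is an equivalence. Lemma 4 gives a section with exactly the prescribed value.

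*Natural numbers.* The type T := Σ(n : Tm ℕ)(x : N). Path(ηn, πx) is an algebra lying strictly over Tm ℕ × N. It is equivalent to Tm ℕ, so it is inductive. Take E from Lemma 18, and put

> R_ℕ(n,x) := Σ(r : Path(ηn, πx)). E(n,x,r).

This is a correspondence, since E has contractible fibres and π is an equivalence. The algebra structure gives the constructors. Relating the eliminators of 𝒞 and ℳ is an induction problem over Σ_T E, and we take its strict solution.

*Axioms.* The type of an axiom is interpreted by a triple (A,X,R) in which X is a proposition. So R relates the two given inhabitants. ∎

*Proof of Theorem 2.* Types correspond to terms of universes, and open terms correspond to closed terms of Π-types. It therefore suffices to lift the terms of a closed type (A,X,R) of ℛ.

A closed term a of A lifts because Σ x. R(a,x) is contractible. For a global element x of X, the type ‖Σ a. R(a,x)‖ is inhabited because localizations are surjective. Lemma 14 gives a global element of Σ a. R(a,x), which is the required lift. ∎

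## B Normalization

We now work externally with the syntax of Hˢ, so types and terms are taken up to judgmental equality. Axioms are treated like variables.

### B.1 Head forms

Fix a context Γ. A *spine* is a well-typed formal expression consisting of a head followed by eliminations.

- A head is a variable, an axiom, or J(A,a,b,Q,d,p), where Q is the motive and p : Id_A(a,b).
- An elimination is app(A,B,−,a), fst(A,B,−), snd(A,B,−), lower(A,−) or natrec(Q,z,s,−). Here lower is the projection out of Lift A.

The arguments are arbitrary types and terms. A spine is *proper* unless its head is a J with b = a and p = refl.

A *letter* in A is a spine σ of some specified type Id_X(u,v), together with a term t of A over Γ.X. It denotes ap t σ. It is *trivial* if t is the weakening of a term over Γ. A *word* is a composable list of signed letters. It is *reduced* if its spines are proper, none of its letters is trivial, and no letter is adjacent to its own inverse.

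A *head form* of a term is an expression denoting it, of one of the following kinds.

- At Uₙ: a type former with its arguments, or a proper spine.
- At ℕ: zero, suc(t), or a proper spine.
- At a type denoted by a proper spine: a proper spine.
- At an identity type: a reduced word.

**Proposition 21.** A term has at most one head form. In particular, type formers are injective and have disjoint images.

*Proof.* We glue along the functor Hom(Γ,−) to sets, as in [Coq19]. In the terminology of [BKS21], we give a displayed model without context extensions over the functor that selects Γ.

A displayed type over A has three components:

- a head form of A, except that improper spines are allowed;
- a family of sets A•(a), indexed by the terms a of A;
- an element ↑σ of A•(σ) for each spine σ of type A.

Interpret 1, Σ, Π and Lift as usual. For example, (Π A B)•(f) := Π a a•. B•(a,a•)(f a), and ↑σ sends (a,a•) to ↑app(A,B,σ,a). Each type former records itself and its arguments as the head form.

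Let Uₙ•(A) be the set of displayed types over A. Here ↑σ is the displayed type with head form σ whose witnesses for a term are the spines denoting it, and whose own ↑ is the identity.

Let ℕ• be generated by zero, successor and ↑. Its eliminator sends ↑σ to ↑natrec(Q,z,s,σ). Interpret each axiom c by ↑c.

For identity types, consider the graph whose vertices are the pairs (a,a•). The edges from (a,a•) to (b,b•) are the letters from a to b. Take the free groupoid on this graph, and identify with the identity each edge that is both a loop and a trivial letter. It maps to the syntactic groupoid of A. Let Id•(p) be the fibre over p, between the given vertices. Let ↑σ be the edge with letter (σ, λx. x).

A displayed function (f,f•) acts on vertices, and it acts on letters by (σ,t) ↦ (σ, f∘t). This preserves trivial loops, so it defines a functor, which interprets ap. The laws for identities and composites hold on generators. A constant function sends every edge to a trivial loop, so the last law of Definition 1 holds too.

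Interpret J by cases. If the arrow is an identity, return the displayed method d•. Otherwise return ↑J(A,a,b,Q,d,p).

Initiality gives a section of this displayed model. Evaluate it at the identity substitution of Γ, with witness ↑x for each variable x, and write ⟦−⟧ for the result. Then ⟦σ⟧ = ↑σ for every proper spine σ, by induction on σ. For a head J, note that ⟦p⟧ cannot be an identity, since it lies over (b,p) ≠ (a,refl).

So the head form of a type, a number or a term of a spine type can be read off from its interpretation. A reduced word is interpreted by a reduced word of the free groupoid with the same signed letters. It is therefore determined as well. ∎

### B.2 Normal forms and their uniqueness

Normal forms v and neutral forms n are finite untyped trees with de Bruijn indices and level annotations. We define relations Γ ⊢ t ⇓ v : A and Γ ⊢ t ↓ n : A inductively.

The rules for ↓ follow the formation of spines. The annotations A and B of eliminations are omitted from the tree. Every other argument is replaced by a normal form in the appropriate context. For a head J, the normal form of p must be a nonempty list.

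The rules for ⇓ are directed by the type.

- At 1, Σ, Π and Lift, η-expand and normalize the components.
- At Uₙ and ℕ, use a constructor applied to normal forms, or a neutral form.
- At a type that has a neutral form, use a neutral form.
- At Id_A(a,b), a normal form of p is a list of triples (εᵣ,nᵣ,vᵣ) such that:
  - p is the product of the terms (ap tᵣ qᵣ)^εᵣ, the empty product being refl;
  - Γ ⊢ qᵣ ↓ nᵣ : Id_{Xᵣ}(uᵣ,uᵣ′) and Γ.Xᵣ ⊢ tᵣ ⇓ vᵣ : A;
  - the bound variable occurs in each vᵣ;
  - no triple (ε,n,v) is adjacent to (−ε,n,v).

The last two conditions concern only trees. They are decidable, and they are preserved by weakenings, which are injective on variables. So weakening preserves derivations and their heights. A derivation of ↓ has an underlying spine, and a derivation at an identity type has an underlying word.

**Lemma 22.** In a given context, a neutral form determines its term and its type. A normal form and a type determine the term.

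*Proof.* Use induction on derivations. The omitted annotations are recovered from the type of the principal argument by Proposition 21. In a list, nᵣ determines qᵣ and Xᵣ, and then vᵣ determines tᵣ. ∎

**Lemma 23.** A term has at most one normal form. The spine underlying a derivation of ↓ is proper.

*Proof.* By induction on k we prove three statements for derivations of height at most k, in all contexts.

1. Two neutral derivations with the same spine have the same tree.
2. Underlying spines are proper and underlying words are reduced.
3. Two normal forms of the same term agree.

Statement 1 follows from the induction hypotheses 1 and 3, applied to the premises.

For statement 2, consider a word. Its spines are proper by induction. Suppose that a letter (σ,t) were trivial. Then the two weakenings of t to Γ.X.X would be equal. Their normal forms differ, because the bound variable occurs, and this contradicts hypothesis 3. If adjacent letters were inverse, hypotheses 1 and 3 would make their trees equal, which the rule forbids.

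Next consider a head J. Its path has a nonempty reduced word. By Proposition 21 that path is not refl, which has the empty word. So the spine is proper.

For statement 3, both derivations exhibit a head form of the type, using statement 2. These agree by Proposition 21. At 1, Σ, Π and Lift we conclude by induction. In the other cases both derivations exhibit a head form of the term. These also agree, and hypotheses 1 and 3 identify the subtrees. ∎

### B.3 Existence of normal forms

Call a term *neutral* if it has a neutral form. We define *reducible* types inductively, level by level, together with their reducible terms. This is a Kripke logical predicate over weakenings, in the style of [AÖV18].

- The types 1, ℕ and Uₙ are reducible, as are neutral types. Their reducible terms are, respectively:
  - all terms;
  - the terms generated by zero, suc and neutral terms;
  - the reducible types of level n;
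  - the neutral terms.
- Lift A is reducible if A is. A term is reducible if its projection is.
- Π A B and Σ A B are reducible if, for every weakening ρ, the type Aρ is reducible and B[ρ,a] is reducible for all reducible a. A function is reducible if all its weakenings send reducible arguments to reducible results. A pair is reducible if its components are.
- Id_A(a,b) is reducible if all weakenings of A are reducible and a and b are reducible. Its reducible terms are the finite products of terms (ap t q)^±1, where q is neutral of some type Id_X(u,v) and t is a reducible term of A over Γ.X.

The last clause places no condition on X. So it is well founded, even if X has a higher level than A.

By Proposition 21 and Lemma 23, at most one clause applies to a type, and its components are unique. Hence the reducible terms depend only on the type, and not on the proof that it is reducible. Reducibility is preserved by weakening.

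**Lemma 24.** A reducible type has a normal form. Its neutral terms are reducible, and its reducible terms have normal forms.

*Proof.* Use induction on the level and on the reducibility of the type. At Π, apply a function to a fresh variable, which is reducible by induction. Conversely, a neutral function applied to a reducible argument is neutral, because the argument has a normal form. The cases other than Id are similar or immediate.

At Id_A(a,b), a neutral term q equals ap (λx. x) q, and x is reducible over Γ.A. So q is reducible.

Now take a reducible product. By induction, each factor has a triple (ε,n,v). Suppose that the bound variable does not occur in v. By Lemma 22, the two weakenings of t to Γ.X.X are equal. Substituting an endpoint for one variable shows that t is constant. The factor is then refl, and we delete it.

If two adjacent triples are inverse, Lemma 22 shows that the factors are inverse, and we cancel them. This process ends with a normal form. ∎

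**Lemma 25.** Call a substitution reducible if all its components are. Every type and every term becomes reducible under every reducible substitution.

*Proof.* Use induction on the syntax. The motives for types and terms are propositions, so only the operations need to be checked. Variables, type formers, functions, pairs, lifts and universes follow from the definitions. Axioms are neutral, so Lemma 24 applies to them. For natrec, use induction on the reducibility of the number. In the neutral case, Lemma 24 gives normal forms of the motive and methods, and shows that the resulting neutral term is reducible.

Reducible paths contain refl and are closed under composition and inversion. The operation ap f sends a factor (ap t q)^±1 to (ap (f∘t) q)^±1. Here f∘t is reducible over Γ.X, by the induction hypothesis for f.

For J(A,a,b,Q,d,p), take a normal form of p by Lemma 24. If it is empty, then b = a and p = refl. The term then equals d, which is reducible at the same type.

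Otherwise we obtain normal forms for A, a, b and d, and for Q by instantiating it at fresh variables. So the term is neutral. Its type Q[b,p] is reducible by the induction hypothesis, and Lemma 24 shows that the term is reducible. ∎

*Proof of Theorem 3.* The identity substitution is reducible, by induction on the context and Lemma 24. By Lemmas 24 and 25 every term has a normal form. It is unique by Lemma 23, and it determines the term by Lemma 22.

Judgmental equality is recursively enumerable on expressions, and hence so is the relation ⇓. A search therefore computes normal forms, and comparing them decides equality. Fully annotated expressions are checked by recursion, using this test for conversion.

Finally, every neutral form contains a free variable or an axiom. This follows by induction, since the list in a head J is nonempty and so contains a neutral form. Without axioms, the normal form of a closed natural number is therefore a numeral. ∎
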